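# Rigorous results on hole binding and phase separation in the two-dimensional t–J model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Both ends of the phase diagram of the spin-isotropic t–J model on the square lattice are studied by means of inequalities that are uniform in the system size. For $J/t\ge 8$ the model is proved to separate, at every doping, into an undoped antiferromagnet and an empty region. For $J/t\to0$ the Nagaoka polaron energy is proved to be asymptotically exact, and two holes are shown to bind with an energy of order $\sqrt{Jt}$. These pairs are themselves unstable against larger droplets, so that the lightly doped ground state at small $J/t$ is neither a dilute liquid of holes nor a dilute liquid of pairs.

---

Whether holes in an antiferromagnet stay apart, pair or segregate is a basic question in the theory of doped Mott insulators. From exact diagonalisation of t–J clusters of up to 26 sites, Poilblanc [1] proposed that pairs form for $J/t\gtrsim0.2$ and quartets for $J/t\gtrsim0.5$, with phase separation for $J/t\gtrsim1$. The regime of very small $J/t$ and very small doping was left open.

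Phase separation had been predicted by Emery, Kivelson and Lin [2] from variational arguments and small clusters. Later Monte Carlo studies disagreed on its extent [3,4], and the ground state at intermediate coupling is still debated [5]. Complete separation is estimated to begin at $J/t\simeq3.44$ [3]. Segregation is a theorem in the Falicov–Kimball model [6], but I know of no proof for the isotropic two-dimensional t–J model at any finite $J/t$. One obstacle is that the Heisenberg energy is not known exactly, so any bulk error in a bound overwhelms the interface energy.

At small $J/t$ a hole is believed to occupy a ferromagnetic bubble, the Nagaoka polaron [2,7,8]. Numerical work indicates that several holes share one bubble [9] and that two holes bind at arbitrarily small $J/t$ [10]. The bubble is a trial state, however, and gives only upper bounds. A proof of binding requires an accurate *lower* bound on the one-hole energy, valid for all spin backgrounds.

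This paper supplies the lower bounds in both regimes. We first treat pairs and larger droplets, then finite doping, and finally phase separation and hole correlations.

The model is defined on the $L\times L$ torus $\Lambda$, with $L\ge6$ even, $N=L^2$, and no doubly occupied sites:

$$H=T-J\sum_eP_e,\qquad T=-t\sum_{\langle xy\rangle,\sigma}(c^\dagger_{x\sigma}c_{y\sigma}+{\rm h.c.}),\qquad t,J>0 .$$

Here $P_e=\frac14n_xn_y-{\bf S}_x\cdot{\bf S}_y$ is the singlet projector of the bond $e=\langle xy\rangle$. Let $N_h$ be the number of holes and $E_n$ the lowest energy with $N_h=n$. Define

$$E_0=-BJN,\qquad \varepsilon_n=E_n-E_0,\qquad \Delta_n=\varepsilon_n-2\varepsilon_{n/2}.$$

The $\Delta_n$ are the binding energies of Ref. [1]. Numerically $B\to1.169$ as $L\to\infty$ [3]. We use only $1\le B\le2$, which follows from the Néel state and from $P_e\le1$.

For a set $A$ of sites, $\partial A$ is the set of bonds with exactly one end in $A$. The operator $D$ counts the bonds that join an electron to a hole. Distances are measured in the maximum norm, and $C,c$ denote positive absolute constants.

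**Theorem 1.** *For all $J$ and $t$,*

$$H\ \ge\ E_0+BJN_h+(J/8-t)\,D. \tag{1}$$

*If $J\ge8t$, the following hold.*

*(a) $\Delta_2\le8t-J/4$ and $\Delta_4\le12t-J/2$.*

*(b) For every $n$, $\;0\le\varepsilon_n-BJn\le BJ\lceil\sqrt n\,\rceil$. Hence the energy per site of the infinite system is exactly $-BJ(1-\delta)$ at every doping $\delta=n/N$.*

*(c) If $J>8t$, every $n$-hole ground state satisfies, with $h_x=1-n_x$,*

$$\langle D\rangle\le\frac{8BJ\lceil\sqrt n\,\rceil}{J-8t},\qquad \frac1N\sum_x\langle h_xh_{x+r}\rangle\ge\delta-\frac{4BJ}{J-8t}\,\frac{|r|}{L}.$$

For small $J/t$, let $j=2.4048\ldots$ be the first zero of the Bessel function $J_0$, and put

$$w=2\sqrt{\pi BJt},\qquad \eta=(J/t)^{1/24},\qquad \ell=\lceil\eta^{-7}\rceil .$$

Note that $w$ is of order $t\eta^{12}$. Call a hole *sparse* if at most one other hole lies within distance $6\ell$ of it.

**Theorem 2.** *There is $\eta_0>0$ such that the following hold for $\eta\le\eta_0$ and all $L\ge20\ell$.*

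*(a) $|\varepsilon_1+4t-jw|\le C\eta w$.*

*(b) $-8\sqrt{Jt}\le\Delta_2\le-\sqrt{Jt}$. In every two-hole ground state, the holes are within distance $3\ell$ with probability at least $1-C\eta^2$.*

*(c) $\varepsilon_{12}\le6\varepsilon_2-0.07\,w$.*

*(d) If $\mu\le-4t+1.6\,w$, the mean number of sparse holes in any ground state of $H-\mu N_h$ is at most $C\eta^2\langle N_h\rangle$. If also $\mu>-4t+\sqrt2\,w$, the doping of these states stays positive as $L\to\infty$.*

All upper bounds come from one trial state, that of Ref. [2]. Let $\rho_0$ be the uniform mixture of the undoped ground states. By symmetry it has $\langle P_e\rangle=B/2$ on every bond. Keep the reduced state of $\rho_0$ outside a set $G$. Inside $G$, polarise all spins and put $n$ holes in orthonormal orbitals $f_1,\dots,f_n$ supported in $G$. Exactly $2|G|+|\partial G|/2$ bonds touch $G$, and their exchange energy is at most zero. Therefore

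$$\varepsilon_n\le BJ\Big(|G|+\frac{|\partial G|}4\Big)-4tn+t\sum_i\|\nabla f_i\|^2, \tag{2}$$

where $\|\nabla f\|^2=\sum_{\langle xy\rangle}|f(x)-f(y)|^2$.

The lower bounds start from an estimate for immobile vacancies that has no bulk error.

**Lemma 1.** *If all sites of $A\subset\Lambda$ are occupied, then*

$$\sum_{e\subset A}P_e\le B|A|-|\partial A|/8 .$$

*Proof.* We use ground-state reflection positivity, in the form given by Kennedy, Lieb and Shastry [11], and a chessboard argument [12]. Put a spin on every site, and let $F(A)$ be the lowest eigenvalue of $H_A=\sum_{\langle xy\rangle\subset A}{\bf S}_x\cdot{\bf S}_y$.

Cut the torus into two equal halves along lines that bisect bonds. Let $A_\pm$ be the union of the part of $A$ in one half with its mirror image. We claim that

$$2F(A)\ge F(A_+)+F(A_-). \tag{3}$$

Rotate one sublattice by $\pi$ about the second spin axis. Then ${\bf S}_x\cdot{\bf S}_y$ becomes $-\sum_aO^a_xO^a_y$, where the matrices $O^a=S^1,iS^2,S^3$ are real. Identifying the two halves by reflection gives

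$$H_A=H_+\otimes1+1\otimes H_--\sum_\alpha Y_\alpha\otimes Z_\alpha .$$

Here $\alpha$ labels a cut bond and a component $a$. The matrices $Y_\alpha$ and $Z_\alpha$ equal $O^a$ at the respective end of that bond if this end is in $A$, and vanish otherwise.

Write a real ground state as a matrix, with singular value decomposition $UsV^{\rm T}$. Put $Y'_\alpha=U^{\rm T}Y_\alpha U$ and $Z'_\alpha=V^{\rm T}Z_\alpha V$. Then

$$F(A)={\rm tr}(Us^2U^{\rm T}H_+)+{\rm tr}(Vs^2V^{\rm T}H_-)-\sum_{\alpha,p,q}s_ps_q(Y'_\alpha)_{pq}(Z'_\alpha)_{pq}.$$

Since $2yz\le y^2+z^2$, this is at least the mean of the energies of the normalised states $UsU^{\rm T}$ for $H_{A_+}$ and $VsV^{\rm T}$ for $H_{A_-}$. This proves (3).

Among the sets that minimise $F(A)-|A|F(\Lambda)/N$, choose one with the smallest $|\partial A|$. Since $|A_+|+|A_-|=2|A|$, inequality (3) shows that both $A_\pm$ are also minimisers. If $\partial A$ were nonempty, a cut through one of its bonds would give $|\partial A_+|+|\partial A_-|<2|\partial A|$, a contradiction. So the chosen set is $\emptyset$ or $\Lambda$, and the minimum is zero.

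Thus $F(A)\ge|A|F(\Lambda)/N=(\frac12-B)|A|$ for every $A$. The set $A$ contains $2|A|-|\partial A|/2$ bonds, and on each of them $P_e=\frac14-{\bf S}_x\cdot{\bf S}_y$. The lemma follows. ∎

On a single bond, the hopping term has eigenvalues $\pm t$ if the bond holds exactly one electron, and it vanishes otherwise. Hence $T\ge-tD$. The exchange term conserves the set of occupied sites, so Lemma 1 gives (1).

We can now treat pairs and quartets at large $J/t$. Let $F_0,F_1,F_2,F_4$ be the values of $F$ with no vacancy, one vacancy, two adjacent vacancies and an empty plaquette. Cuts that run alongside the vacancies give, by (3),

$$2F_1\ge F_2+F_0,\qquad 2F_2\ge F_4+F_0 .$$

Moreover, $F_2$ is the minimum of $F$ over all positions of two vacancies. To see this, take a minimiser and a cut that separates the vacancies and is adjacent to one of them. Both reflected sets are minimisers by (3), and one of them has adjacent vacancies.

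The four configurations lack $0,4,7$ and $12$ bonds. Omitting the common constant $-JN/2$, static trial states and $T\ge-tD$ give

$$E_0=JF_0,\quad E_1\ge J(F_1+1)-4t,\quad E_2\le J(F_2+\tfrac74),\quad E_4\le J(F_4+3),$$

$$E_2\ge\min\{J(F_2+\tfrac74)-6t,\ J(F_2+2)-8t\}.$$

For $J\ge8t$ the first entry is the minimum. Substituting these bounds into $\Delta_2$ and $\Delta_4$ proves Theorem 1(a).

Binding at small $J/t$ has a kinetic origin and requires more work. We first remove the fermion signs. For holes at $x_1,\dots,x_k$ use Nagaoka's basis [7],

$$c_{x_1\uparrow}\cdots c_{x_k\uparrow}\prod_zc^\dagger_{z\sigma_z}|0\rangle,\qquad \sigma_{x_i}=\uparrow,$$

with the product in a fixed order and a factor $-1$ for each hole on the odd sublattice. Every hop then exchanges a hole with a neighbouring spin, with amplitude $-t$. A state is a function $\Psi(\omega)$ of configurations $\omega$ of spins and labelled holes, antisymmetric in the labels. Lemmas 2 and 4 below hold even without this antisymmetry.

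Until the end of the proof of Lemma 4 we set $t=1$. Let $\Gamma\subset\Lambda$ be a square of side between $\ell$ and $9\ell$ that contains $k=1$ or $2$ holes. Let $H_\Gamma$ and $T_\Gamma$ include only the bonds inside $\Gamma$, and put $K=T_\Gamma+4k$. Then

$$\langle K\rangle=\sum_{\{\omega,\omega'\}}|\Psi(\omega)-\Psi(\omega')|^2+\sum_\omega\big(2m(\omega)+m'(\omega)\big)|\Psi(\omega)|^2. \tag{4}$$

The first sum is over pairs of configurations related by a hop. The number $m$ counts hole–hole bonds, and $m'$ counts bonds from a hole to the outside of $\Gamma$.

Divide $\Gamma$ into rectangular blocks $Q$ with sides between $b=\lceil\eta^{-4}\rceil$ and $2b$. Let $Q(x)$ be the block containing $x$. Define the singlet density

$$X_Q=|Q|^{-1}\sum_{e\subset Q}P_e .$$

These operators commute with one another and with the hole positions. By Lemma 1, $0\le X_Q\le B$. The next lemma is a quantitative, local form of Nagaoka's theorem: a hole of low kinetic energy must lie in a block with few singlets.

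**Lemma 2.** $\ \sum_{i=1}^kX_{Q(x_i)}\le Cb^2K+C/b$.

*Proof.* We combine Nagaoka's plaquette move with path counting of the kind used in Ref. [13]. Fix $i$, and let $\psi_x$ be the component of $\Psi$ with hole $i$ at $x$. For $e=\langle xy\rangle$, let $\pi_e$ exchange the contents of $x$ and $y$, and put $d_{i,e}=\|\psi_x-\pi_e\psi_y\|$. This includes exchanges of two holes, which we bound using $|u-v|^2\le2|u|^2+2|v|^2$. Then (4) gives

$$\sum_{i,e}d_{i,e}^2\le2\langle K\rangle. \tag{5}$$

Take a site $x$ and a plaquette $p$ in the same block $Q$. Let $z$ be the corner of $p$ that is nearest to $x$ in each coordinate, and let $y_1,y_2,y_3$ be the other corners. Move the hole from $x$ to $z$, first horizontally and then vertically. Take it once around $p$, and bring it back along the same path.

The path from $x$ to $z$ avoids $y_1,y_2,y_3$. The net effect is therefore a cyclic permutation $R_{x,p}$ of these three sites. The walk has at most $8b$ steps, so the triangle and Schwarz inequalities give

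$$\|(1-R_{x,p})\psi_x\|^2\le8b\sum_{{\rm steps}\ e}d_{i,e}^2 .$$

A horizontal bond lies on the path only if $x$ is in its row. A vertical bond lies on it only if $z$ is in its column. Each bond borders at most two plaquettes. Each bond is thus used at most $Cb^3$ times as $x$ and $p$ vary, and

$$\sum_{x,p}\|(1-R_{x,p})\psi_x\|^2\le Cb^4\sum_{e\subset Q}d_{i,e}^2. \tag{6}$$

When $y_1,y_2,y_3$ are all occupied,

$$(1-R)^\dagger(1-R)=2(P_{y_1y_2}+P_{y_2y_3}+P_{y_1y_3}),$$

since both sides equal $0$ for total spin $3/2$ and $3$ for total spin $1/2$. This controls the two bonds of $p$ that do not touch $z$.

Every bond of $Q$ that does not lie along the row or column of $x$ arises in this way, from the adjacent plaquette on the side facing $x$. At most $4b$ bonds lie along that row or column. At most 8 more are lost because their plaquette contains the other hole. Hence

$$\sum_{e\subset Q}\langle\psi_x,P_e\psi_x\rangle\le\tfrac12\sum_p\|(1-R_{x,p})\psi_x\|^2+(4b+8)\|\psi_x\|^2 .$$

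Divide by $|Q|\ge b^2$, sum over $x$, $Q$ and $i$, and use (5) and (6). ∎

We also need the Faber–Krahn inequality [14]. It states that $\int|\nabla v|^2\ge\pi j^2|O|^{-1}\int v^2$ for every bounded open set $O\subset\mathbb R^2$ and every $v\in H^1_0(O)$. The following version applies to a lattice and a wall of finite height.

**Lemma 3.** *Let $\Omega\subset\mathbb Z^2$ be a union of blocks, $W>0$ and $0<\beta\le1$. If $f\ge0$ has finite support and $\sum f^2=1$, then*

$$I:=\|\nabla f\|^2+W\sum_{x\notin\Omega}f(x)^2+\beta|\Omega|\ \ge\ 2j\sqrt{\pi\beta}\,\Big[1-C\big(b^{-1}+\beta^{1/2}+\beta^{1/4}W^{-1/2}\big)\Big].$$

*Proof.* We may assume $I\le2j\sqrt{\pi\beta}$. Cut all unit squares along parallel diagonals, and let $u$ be the piecewise linear interpolation of $f$. Then $\int|\nabla u|^2=\|\nabla f\|^2$. On a triangle with vertex values $f_1,f_2,f_3$,

$$\int u^2=\tfrac16\sum_pf_p^2-\tfrac1{24}\sum_{p<q}(f_p-f_q)^2 .$$

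Each site belongs to six triangles, so $\|u\|_2^2\ge1-CI$.

The unit squares with a corner in $\Omega$ cover an area of at most $(1+1/b)^2|\Omega|$. The integral of $u^2$ outside them is at most $\sum_{x\notin\Omega}f(x)^2$. With $\beta'=\beta(1+1/b)^{-2}$ we obtain

$$I\ge\int|\nabla u|^2+\int\min(Wu^2,\beta').$$

Put $\tau=\sqrt{\beta'/W}$, $v=\max(u-\tau,0)$ and $O=\{u>\tau\}$. Then $\|u-v\|_2^2\le I/W$, and

$$I\ge\int|\nabla v|^2+\beta'|O|\ge2j\sqrt{\pi\beta'}\,\|v\|_2$$

by the Faber–Krahn inequality. Finally, $\|v\|_2\ge1-CI-\sqrt{I/W}$. ∎

The two lemmas combine to give the central estimate. The strategy of localising and then coarse graining the medium is borrowed from work on the Wiener sausage and on the Fröhlich polaron [15].

**Lemma 4.** *With $k=1$ or $2$ holes in $\Gamma$,*

$$H_\Gamma\ge-BJ|\Gamma|-4kt+(j\sqrt k-C\eta)\,w .$$

*Proof.* Recall that $J=\eta^{24}$, so errors of order $\eta^{13}$ are allowed. Removing the exchange terms between different blocks costs at most $CJ\ell^2/b\le C\eta^{14}$. Applying Lemma 2 to a fraction $\eta$ of $K$ costs $C\eta/b^3\le C\eta^{13}$. Thus $H_\Gamma+BJ|\Gamma|+4k\ge H'-C\eta^{13}$, where

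$$H'=(1-\eta)K+\frac{c\eta}{b^2}\sum_iX_{Q(x_i)}+J\sum_Q|Q|(B-X_Q).$$

We next fix each $X_Q$ to within $\eta$. Let $g(s)=\eta^{-1/2}\cos(\pi s/2\eta)$ for $|s|\le\eta$, and $g(s)=0$ otherwise. For real numbers $\xi=(\xi_Q)$ put

$$G_\xi=\prod_Qg(X_Q-\xi_Q),\qquad\text{so that}\qquad\int G_\xi^2\,d\xi=1 .$$

The only term of $H'$ that fails to commute with $G_\xi$ is $K$. In a joint eigenbasis of the $X_Q$, Plancherel's formula shows that for any operator $V$

$$\int G_\xi VG_\xi\,d\xi=\mathbb E\big[e^{iY}Ve^{-iY}\big],\qquad Y=\sum_Q\theta_QX_Q .$$

Here the $\theta_Q$ are independent random variables with density $|\hat g|^2$. They have mean zero and variance $\int g'^2=\pi^2/(4\eta^2)$.

Let $V$ be the hop of hole $i$ from $x$ to $y$. Only $Q(x)$ and $Q(y)$ need be kept in $Y$. The double commutator $[Y,[Y,V]]$ involves a bounded number of pairs of bonds, each with a factor at most $b^{-4}$. The term linear in $Y$ has zero mean, so Taylor's formula gives

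$$\big\|\mathbb E[e^{iY}Ve^{-iY}]-V\big\|\le\tfrac12\mathbb E\,\|[Y,[Y,V]]\|\le C\eta^{-2}b^{-4}\le C\eta^{14}.$$

This remainder maps states with $x_i=x$ to states with $x_i=y$, and annihilates states with $x_i\neq x$. For fixed $i$ and fixed direction $y-x$, the remainders have orthogonal domains and orthogonal ranges. Summing over all hops therefore multiplies the bound by at most $4k$, and

$$H'\ge\int G_\xi H'G_\xi\,d\xi-C\eta^{14}. \tag{7}$$

It remains to bound $H'$ in a normalised state $\Phi$ in the range of one $G_\xi$. Let $\Omega$ be the union of the blocks with $\xi_Q\le2\eta$. On this range, $X_Q\le3\eta$ for the blocks in $\Omega$, and $\eta\le X_Q\le B$ for the others.

Let $f(x_1,\dots,x_k)$ be the norm of the component of $\Phi$ with the given hole positions. Set $f=0$ if a position is outside $\Gamma$ or two positions coincide. By (4) and the triangle inequality, $\langle K\rangle\ge\sum_i\|\nabla_if\|^2$. Hence

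$$\langle H'\rangle\ge(1-\eta)\sum_{i=1}^k\Big(\|\nabla_if\|^2+W\sum_{x_i\notin\Omega}f^2+\beta|\Omega|\Big),$$

with $W=c\eta^2/b^2$ and $\beta=J(B-3\eta)/k$.

Since $W$ is of order $\eta^{10}$, we have $\beta^{1/4}W^{-1/2}\le C\eta$. Apply Lemma 3 in the variable $x_i$, with the other position fixed. This gives

$$\langle H'\rangle\ge2kj\sqrt{\pi\beta}\,(1-C\eta)\ge(j\sqrt k-C\eta)\,w .$$

Together with (7), this proves the lemma. ∎

We return to the torus with $n=1$ or $2$ holes. Let $\chi$ be the normalised function proportional to $\prod_{\nu=1,2}\sin[\pi x^{(\nu)}/(\ell+1)]$ on $\{1,\dots,\ell\}^2$ and zero elsewhere. For $a\in\Lambda^n$ put $\Psi_a=\prod_i\chi(x_i-a_i)\,\Psi$. Then $\sum_a\|\Psi_a\|^2=1$ and

$$\sum_a\langle\Psi_a,H\Psi_a\rangle=\langle H\rangle-\Big(1-\cos\frac\pi{\ell+1}\Big)\langle T\rangle\le\langle H\rangle+Ct\eta^{14}.$$

In $\Psi_a$ each hole is confined to a square of side $\ell$. If two squares intersect, replace them by one square of side $2\ell$ that contains both. Hopping out of a square has zero expectation, and exchange across the boundaries contributes at least $-CJ\ell$. Use Lemma 4 inside the squares and Lemma 1 outside. The result is

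$$\varepsilon_1\ge-4t+(j-C\eta)w,\qquad \varepsilon_2\ge-8t+(\sqrt2\,j-C\eta)w. \tag{8}$$

If $\Psi$ is supported on hole separations of at least $2\ell$, only disjoint squares occur, and

$$\langle H\rangle-E_0\ge-8t+(2j-C\eta)w. \tag{9}$$

For the upper bounds, let $\lambda_1\le\lambda_2\le\cdots$ be the Dirichlet eigenvalues of the unit disc. In (2), take for $G$ a disc of radius $r$, and sample the first $n\le12$ rescaled eigenfunctions on the lattice. These are smooth up to the boundary. By Riemann summation their overlaps are $\delta_{pq}+O(1/r)$, and the overlaps of their gradients are $r^{-2}(\lambda_p\delta_{pq}+O(1/r))$. After orthonormalisation,

$$\varepsilon_n+4tn\le\Big(\pi BJr^2+\frac t{r^2}\sum_{p\le n}\lambda_p\Big)\Big(1+\frac Cr\Big).$$

The optimal $r$ is of order $\eta^{-6}$, and it gives

$$\varepsilon_n\le-4tn+\Big(\sqrt{\lambda_1+\dots+\lambda_n}+C\eta^6\Big)w. \tag{10}$$

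The $\lambda_p$ are squares of tabulated Bessel zeros. Among the first twelve, $j^2=5.7832$ and $30.4713$ are simple, while $14.6820$, $26.3746$, $40.7065$, $49.2185$ and $57.5829$ are double. For $n=1$ the bounds (8) and (10) agree, which proves Theorem 2(a).

For two holes, $\sqrt{\lambda_1+\lambda_2}<4.5240$ and $2j>4.8096$. Hence, for small $\eta$,

$$-1.41\,w\le\Delta_2\le-0.285\,w .$$

Since $3.54\sqrt{Jt}\le w\le5.02\sqrt{Jt}$, this gives the energy bounds of Theorem 2(b).

To bound the size of the pair we use the standard IMS localisation formula. If $H\Psi=E\Psi$ and $\zeta$ is a real function of the hole positions, then

$$\langle\zeta\Psi,(H-E)\zeta\Psi\rangle=\tfrac12\langle[\zeta,[H,\zeta]]\rangle\le\frac t2\sum_\omega|\Psi(\omega)|^2\sum_{\omega'}\big(\zeta(\omega)-\zeta(\omega')\big)^2, \tag{11}$$

where $\omega'$ runs over the configurations reached from $\omega$ by one hop. Let $\phi(s)=\min(1,\max(s,0))$ and take $\zeta=\phi(|x_1-x_2|/\ell-2)$. In a two-hole ground state, (9) and (10) show that the left side of (11) is at least $0.28\,w\|\zeta\Psi\|^2$. The right side is at most $Ct/\ell^2$. Thus $\|\zeta\Psi\|^2\le C\eta^2$, which completes Theorem 2(b).

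Larger droplets have still lower energy per hole. Indeed,

$$\sqrt{\lambda_1+\dots+\lambda_{12}}<20.333,\qquad 6\sqrt2\,j>20.405 .$$

With (8) and (10), this proves Theorem 2(c).

The instability of pairs persists at finite doping. Let $\mu\le-4t+1.6\,w$, and let $\Psi$ be a ground state of $H_\mu=H-\mu N_h$, with energy $E_\mu$. We may assume that $\Psi$ has a definite number of holes.

First consider any normalised state $\Phi$ with exactly $k=1$ or $2$ holes in a square $\Gamma$ as above. Keep its reduced state outside $\Gamma$, and replace the inside by the reduced state of $\rho_0$. The energy inside becomes at most $-BJ|\Gamma|+CJ\ell$. Hopping across $\partial\Gamma$ has zero expectation before and after, and the exchange across $\partial\Gamma$ changes by at most $CJ\ell$. The new state has $\langle H_\mu\rangle\ge E_\mu$. Lemma 4 therefore gives

$$\langle\Phi,(H_\mu-E_\mu)\Phi\rangle\ge(j\sqrt k-1.6\,k-C\eta)\,w\ge0.1\,w. \tag{12}$$

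For a site $a$, let $r_k$ be the distance from $a$ to its $k$th nearest hole, with $r_k=\infty$ if there is no such hole. Define

$$\zeta_{a,k}=\phi(2k-r_k/\ell)\,\phi(r_{k+1}/\ell-2k),\qquad k=1,2 .$$

Where $\zeta_{a,k}\ne0$, exactly $k$ holes lie within distance $2k\ell$ of $a$. So (12) applies to $\zeta_{a,k}\Psi$. A hop changes $\zeta_{a,k}$ by at most $2/\ell$, and only if the moving hole is within $6\ell$ of $a$. Use (11) for $H_\mu$ and sum over $a$ and $k$:

$$0.1\,w\sum_{a,k}\langle\zeta_{a,k}^2\rangle\le Ct\,\langle N_h\rangle .$$

Suppose $a$ is within distance $\ell$ of a sparse hole. Then $r_1\le\ell$ and $r_3>5\ell$. It follows that $\zeta_{a,1}=1$ if $r_2\ge3\ell$, and that $\zeta_{a,2}=1$ otherwise. Each site is within $\ell$ of at most two sparse holes. The number $N_s$ of sparse holes thus obeys $(2\ell+1)^2N_s\le2\sum_{a,k}\zeta_{a,k}^2$, and

$$\langle N_s\rangle\le\frac{Ct}{w\ell^2}\langle N_h\rangle\le C\eta^2\langle N_h\rangle .$$

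To see that holes are present, use (2) with $G=\Lambda$ and a circular Fermi sea of hole density $\delta_0=\sqrt{BJ/2\pi t}$, as in Ref. [2]. A plane wave of momentum $q$ has $\|\nabla f\|^2\le q_1^2+q_2^2$. The energy per hole is then at most

$$-4t+2\pi t\delta_0+BJ/\delta_0+o(1)=-4t+\sqrt2\,w+o(1)$$

as $L\to\infty$. On the other hand, Lemma 1 and $T\ge-4tN_h$ give $H-E_0\ge-4tN_h$. For $\mu+4t>\sqrt2\,w$ these two bounds imply

$$\frac{\langle N_h\rangle}N\ge\delta_0\Big(1-\frac{\sqrt2\,w}{\mu+4t}\Big)-o(1).$$

This completes the proof of Theorem 2.

We turn finally to macroscopic phase separation, for $J\ge8t$. The lower bound in Theorem 1(b) is immediate from (1). For the upper bound, let $G$ consist of $n$ sites arranged in successive rows of length $\lceil\sqrt n\,\rceil$, and leave $G$ empty. The kinetic terms in (2) cancel and $|\partial G|\le4\lceil\sqrt n\,\rceil$, which proves Theorem 1(b). In particular, the inverse compressibility of the infinite system vanishes for all $0<\delta<1$.

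Comparing this upper bound with (1) gives the bound on $\langle D\rangle$ in Theorem 1(c). Joining $x$ to $x+r$ by a lattice path and summing over $x$ gives $\sum_x|h_x-h_{x+r}|\le|r|D$. Since

$$\sum_xh_xh_{x+r}=n-\tfrac12\sum_x|h_x-h_{x+r}|$$

and $\lceil\sqrt n\,\rceil\le L$, the correlation bound follows. This completes the proof of Theorem 1.

For $J>8t$ the hole correlation therefore tends to $\delta$ at all distances $|r|\ll L$, whereas in a uniform phase it would decay to $\delta^2$. Stripes of any fixed period and liquids of finite droplets are excluded. The constant 8 cannot be replaced by anything below $4/B\simeq3.42$, because a dilute electron gas has energy $-4t$ per particle.

The parts of the phase diagram established here are as follows.

| Range of $J/t$ | Result, uniform in the system size |
|---|---|
| Sufficiently small | The Nagaoka polaron energy is asymptotically exact, and $\Delta_2\le-\sqrt{Jt}$. At low doping almost all holes are in groups of three or more. |
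| $J/t\ge8$ | Phase separation is complete at every doping. |
| $J/t>24$ | In addition, $\Delta_4<0$. |
| $J/t>32$ | In addition, $\Delta_2<0$. |

If holes unbind below $J/t\simeq0.2$, as the clusters of Ref. [1] suggest, they must therefore bind again at smaller coupling. This proves the small-$J$ part of the proposal of Ref. [10].

Several questions remain open. The constant $\eta_0$ has not been evaluated, and the present estimates would make it very small. Nothing is proved about the phases in the cuprate range $J/t\simeq0.3$–$0.4$, or about the symmetry of the pairs. At small $J/t$, Theorem 2 rules out dilute liquids of holes and of pairs, but it does not decide between larger finite droplets, stripes and the macroscopic separation predicted in Ref. [2].
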